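\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}

\newcommand\A{\mathcal A}
\newcommand\F{\mathcal F}
\renewcommand\P{\mathcal P}
\renewcommand\S{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\es{\emptyset}
\newcommand\sub{\subseteq}
\newcommand\supe{\supseteq}
\newcommand\sm{\smallsetminus}
\newcommand\ol{\overline}
\newcommand\lc{\mathord{\sqcap}}
\newcommand\td{tree-decom\-po\-si\-tion}

\title{Tree-decompositions from infinite tree sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Diestel showed that every finite tree set of separations of a graph or matroid comes from a \td. Infinite tree sets need not, because they can have limits.

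We extend his theorem to tree sets with limits, in arbitrary matroids of any cardinality. Unless the orders of its separations tend to infinity at some limit, a tree set can be rearranged into a \td\ with the same non-empty parts, without raising the order of any of its separations or the width of any of its nodes. This condition on the orders is best possible.

It follows that the branch-width of every infinite matroid, defined by graph-theoretical trees, is the supremum of the branch-widths of its finite minors, and that tangle-tree duality holds with such trees for all matroids.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tree set is a nested set of separations, considered without any tree to display it. Diestel~\cite[Theorems 3.3 and~6.9]{TreeSets} proved that in the finite case the tree can be recovered. The consistent orientations of a finite regular tree set~$\tau$ are the vertices of a tree~$T(\tau)$ whose edges are the separations in~$\tau$. Thus a finite tree set over a set~$\F$ of stars yields an $S$-tree over~$\F$, and a finite tree set of separations of a graph or matroid yields a \td.

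The known extensions of this to infinite trees assume that there are essentially no limits:
\begin{itemize}\itemsep=0pt
\item a regular tree set is the edge tree set of a tree if and only if it has no chain of order type $\omega+1$ (Gollin and Kneip~\cite{GK}; see also Dunwoody~\cite{Dunwoody});
\item a regular tree set of finite-order separations of a graph comes from a \td\ if all its $\omega$-chains exhaust the graph (Elbracht, Kneip and Teegen~\cite[Lemma~2.7]{EKT}).
\end{itemize}
Other regular tree sets are represented in~\cite{GK} by topological spaces instead. The tree sets that compactness arguments produce usually do have limits, which is why the witnesses for small width proposed in \cite{TreeSets,DK} are tree sets and not \td s.

Our aim is to show that limits are no obstacle if we allow separations to be {\em shifted\/}, an operation familiar from tangle-tree duality~\cite{DO}. For infinite~$\tau$ the graph $T(\tau)$ can be disconnected, even a matching plus isolated vertices. We shall join its components up to a tree. For tree sets of bounded order our main result, Theorem~\ref{main}, says the following.

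\begin{quote}\em
Let $\tau$ be any tree set of separations of order at most~$k$ of any matroid~$M$. Then some subdivision of $T(\tau)$ extends to the tree of a \td\ of~$M$ in which every node of~$\tau$ keeps its part, no separation of~$\tau$ gains order, and no node of~$\tau$ gains width. The new vertices have empty parts and width at most~$k$.
\end{quote}

\noindent
Matroids here are those of~\cite{Axioms}; they need be neither finitary nor countable. In place of a bound~$k$ it is enough that the orders do not tend to infinity at any limit of~$\tau$, and this is the weakest condition on the orders that will do (Theorem~\ref{sharp}). When $\tau$ is finite, the tree we construct is Diestel's. In general it depends on choices, so we extend the existence part of his theorem and not its uniqueness part.

There are two applications. The first is a compactness theorem: a matroid has a branch-decomposition of width at most~$k$, along a graph-theoretical tree, as soon as all its finite minors do. The second is a duality theorem: for $k\ge 1$, every matroid has either such a decomposition or a limit-closed tangle of its separations of order at most~$k$, but not both.

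Results of this kind are known for graphs. The parts of a tree set, made complete, form a chordal graph, and \td s of infinite chordal graphs have been found by Halin~\cite{Halin}, by K\v r\'\i\v z and Thomas~\cite{KT} in their work on the compactness of tree-width, and most generally by Pitz, Real and Schaut~\cite{PRS}. Albrechtsen~\cite{Albrechtsen} proved tangle-tree duality for infinite graphs. So although our theorem applies to graphs, its main new content concerns matroids. There the closest earlier results appear to be the decomposition along 2-separations due to Aigner-Horev, Diestel and Postle~\cite{ADP}, Azzato's linked \td s of represented matroids~\cite{Azzato}, and Elm's theorem that matroids have no infinite daisies~\cite{Elm}. For the rank-width of countable graphs, Courcelle~\cite{Courcelle} proved compactness with generalized trees, and passed to ordinary trees at the cost of a factor of~2. Some loss is unavoidable for general submodular functions (Example~\ref{submod}). That there is none for matroids is due to Lemma~\ref{key}, which says that a limit of separations of bounded order splits off as a direct summand in a suitable minor.

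Section~\ref{sec:limits} describes the limits of a tree set, and Section~\ref{sec:matroids} those of separations in a matroid. We prove the main theorem in Section~\ref{sec:main}, show in Section~\ref{sec:sharp} that its hypotheses are needed, and derive the applications in Section~\ref{sec:bw}. Terms not defined here are as in \cite{TreeSets} and~\cite{Axioms}.

\section{Tree sets and their limits}\label{sec:limits}

A {\em regular tree set\/} is a poset~$\tau$ with an order-reversing involution $\vec s\mapsto\vec s\,^*$ such that no $\vec s$ is comparable with~$\vec s\,^*$, and any two {\em separations\/} $r=\{\vec r,\vec r\,^*\}$ and $s=\{\vec s,\vec s\,^*\}$ have comparable elements. A {\em consistent orientation\/} of~$\tau$ is a down-closed subset containing exactly one element of every separation. (As in~\cite{TreeSets}, other nested separation systems are dealt with by passing to the regularization of their essential core.)

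Fix a regular tree set $\tau\ne\es$. Let $V$ be the set of its consistent orientations, which we call its {\em nodes\/}, and write $\ol X:=V\sm X$ for $X\sub V$. The sets
$$V(\vec s\,):=\{\,v\in V\mid\vec s\in v\,\}$$
are the {\em sides\/} of~$\tau$. They are non-empty, and $\vec r\le\vec s$ if and only if $V(\vec r\,)\supe V(\vec s\,)$ \cite[Theorem~5.2]{TreeSets}. So the bipartitions $\{X,\ol X\}$ of~$V$ into sides are nested. Any two nodes are separated by a side. Every family of pairwise intersecting sides has a common node, since consistent partial orientations of~$\tau$ extend to consistent orientations \cite[Lemma~4.1]{ASS}.

Call a non-empty set $H\subsetneq V$ a {\em half\/} if it agrees on every finite set of nodes with some side. Complements of halves are halves. So are unions and intersections of chains of halves, unless they equal $V$ or~$\es$. Halves are again nested, since a crossing would be witnessed by four nodes. In particular,
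\begin{equation}\label{laminar}
\text{\em two halves that miss a common node are disjoint or comparable.}
\end{equation}
The maximal halves missing a node~$v$ are the {\em branches of $\tau$ at\/}~$v$. By~\eqref{laminar} they partition $V\sm\{v\}$, and every half missing~$v$ lies in one of them.

If $\ol H$ is a branch at~$v$, we call $v$ a {\em gate\/} of~$H$. It then lies in~$H$, but in no half properly contained in~$H$. A half without a gate is a {\em limit\/}. Thus the union of a strictly increasing infinite sequence of halves is either~$V$ or a limit.

\begin{LEM}\label{halves}
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item Every half has at most one gate. Every side has a gate, and every limit is a branch at some node.
\item If $H$ has gate~$v$ and $\ol H$ has gate~$w$, then $H$ and $\ol H$ are sides, and no other half separates $v$ from~$w$.
\item The halves properly contained in a limit~$L$ form a directed set with union~$L$. The sides in it are cofinal, and so is every chain in it whose union is~$L$.
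\end{enumerate}
\end{LEM}

\begin{proof}
(i) Suppose $H$ is a branch at distinct nodes $v$ and~$v'$. A side $X$ containing $v'$ but not~$v$ lies in another branch at~$v$, so it misses~$H$. By symmetry so does~$\ol X$, which is absurd.

Now let $H$ be any half. The sides that properly contain $H$ or~$\ol H$ meet pairwise, so they have a common node~$v$; say $v\notin H$. Then $H$ is a branch at~$v$. For otherwise the branch at~$v$ containing~$H$ meets both $H$ and~$\ol H$, and hence so does some side missing~$v$. By~\eqref{laminar} this side contains $H$ properly, contrary to the choice of~$v$. So one of $H,\ol H$ is a branch; if $H$ is a limit, this must be~$H$. If $H$ is a side, we may add either of $H,\ol H$ to our family of sides, and find that both are branches.

(ii) A half $X$ containing $v$ but not~$w$ lies in the branch $H$ at~$w$, while $\ol X$ lies in the branch $\ol H$ at~$v$. So $X=H$. Some side is such an~$X$.

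(iii) Let $L$ be a branch at~$x$. Every finite non-empty subset of~$L$ lies in a side missing~$x$, and this side is properly contained in~$L$. Given a half $P\subsetneq L$, pick a node in~$P$ and one in $L\sm P$. By~\eqref{laminar}, every half inside~$L$ that contains these two nodes contains~$P$. The assertions follow.
\end{proof}

Let $T(\tau)$ be the graph on~$V$ in which every separation $s$ is an edge joining the gates of its two sides. The gate of $V(\vec s\,)$ is the node in which $\vec s$ is maximal, so up to isolated vertices this is the graph defined in~\cite[Section~3]{TreeSets}. If $\tau$ is finite, it has no limits and $T(\tau)$ is a tree.

\section{Limits of separations in a matroid}\label{sec:matroids}

Let $M$ be a matroid with ground set~$E$. We write $M.Y$ for $M/(E\sm Y)$. To define the {\em order\/} $\lambda(Y)=\lambda_M(Y)\in\mathbb N\cup\{\infty\}$ of a set $Y\sub E$, extend a base $J_1$ of $M.Y$ to a base $J_0$ of~$M|Y$, and let $\lambda(Y):=|J_0\sm J_1|$. For finite~$M$ this is $r(Y)+r(E\sm Y)-r(E)$.

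We use the following facts from Bruhn and Wollan~\cite{BW}. The order is well defined. It equals the number of elements deleted whenever the union of a base of $M|Y$ and a base of $M|(E\sm Y)$ is reduced to a base of~$M$. It satisfies $\lambda_M(Y)=\lambda_M(E\sm Y)=\lambda_{M^*}(Y)$, and $\lambda_N(Y\cap E(N))\le\lambda_M(Y)$ for every minor $N$ of~$M$. The sets of order~0, the {\em separators\/} of~$M$, are the unions of components of~$M$. Note that $Y$ is a separator if and only if $M|Y$ and $M.Y$ have a common base, in which case they are equal.

For disjoint $X,Y\sub E$ let $\lc_M(X,Y):=\lambda_{M|(X\cup Y)}(Y)$. This is symmetric and monotone in $X$ and~$Y$. For disjoint $X,X',Y$ we have the usual identity
\begin{equation}\label{chain}
\lc_M(X\cup X',Y)=\lc_M(X,Y)+\lc_{M/X}(X',Y),
\end{equation}
as one sees by extending a base of $(M/(X\cup X'))|Y$ first to one of $(M/X)|Y$ and then to one of~$M|Y$.

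Call $Y$ {\em linked in\/}~$Z$ if $Y\sub Z$ and $\lambda(X\cap Y)\le\lambda(X)$ for all $X\sub Z$. This relation is transitive. It implies that $\lambda(Y)\le\lambda(Z)$, and that $Y\cap Z'$ is linked in~$Z'$ for every $Z'\sub Z$.

\begin{LEM}\label{linked}
If $P,Z\sub E$ are disjoint, then every separator $Y$ of $(M/P)|Z$ is linked in~$Z$.
\end{LEM}

\begin{proof}
Given $X\sub Z$, let $A:=X\cap Y$, $R:=X\sm Y$ and $Q:=E\sm(X\cup P)$. By~\eqref{chain},
\begin{align*}
\lambda(A)&=\lc_M(P\cup Q,A)+\lc_{M/(P\cup Q)}(A,R),\\
\lambda(X)&=\lc_M(P\cup Q,A)+\lc_{M/A}(P\cup Q,R).
\end{align*}
As $\lc_{M/P}(A,R)=0$, three more applications of~\eqref{chain} give
$$\lc_{M/(P\cup Q)}(A,R)\le\lc_{M/P}(Q\cup A,R)=\lc_{M/(P\cup A)}(Q,R)\le\lc_{M/A}(P\cup Q,R).$$
Hence $\lambda(A)\le\lambda(X)$.
\end{proof}

Our next lemma says that connectivity cannot pass through a limit if it is cut off on the way there both by deletion and by contraction.

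\begin{LEM}\label{alternate}
Let $\es=A_0\sub A_1\sub\dots$ be sets of elements of a matroid~$N$, and let $B_n:=A_n\sm A_{n-1}$. If $A_{n-1}$ is a separator of both $N\backslash B_n$ and $N/B_n$ for every $n\ge1$, then $A:=\bigcup_n A_n$ is a separator of~$N$.
\end{LEM}

\begin{proof}
Put $B_0:=A_{-1}:=\es$. For $n\ge 1$, both $A_n\sm B_{n-1}$ and $A_{n-2}$ are separators of $N/(B_{n-1}\cup B_{n+1})$. Hence so is their difference~$B_n$, and therefore
\begin{equation}\label{local}
N.B_n=\bigl(N/(B_{n-1}\cup B_{n+1})\bigr)\big|B_n .
\end{equation}
Let $I_n$ be a base of $N|B_n$ for even~$n$, and a base of $N.B_n$ for odd~$n$. Then $I:=\bigcup_n I_n$ spans every $B_n$ with $n$ even. By~\eqref{local} it therefore also spans every $B_n$ with $n$ odd. So $I$ spans~$N|A$.

Our hypothesis, and hence~\eqref{local}, holds for $N^*$ too. The set $B_n\sm I_n$ is a base of $N^*|B_n$ for odd~$n$, and of $N^*.B_n$ for even~$n$. The same argument thus shows that $A\sm I$ spans $N^*|A=(N.A)^*$, which means that $I$ is independent in~$N.A$. Hence $I$ is a common base of $N|A$ and~$N.A$.
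\end{proof}

For a function from a directed set to $\mathbb N\cup\{\infty\}$, its $\liminf$ is the least $k$ such that it takes values $\le k$ on a cofinal subset.

\begin{LEM}\label{key}
Let $\A$ be a non-empty set of subsets of~$E$, directed by inclusion, with union~$A$. Assume that one of the following holds:
\begin{enumerate}[\rm(a)]\itemsep=0pt
\item $A=E$;
\item $\liminf_{D\in\A}\lambda(D)<\infty$;
\item $M$ is finitary and $\lambda(A)<\infty$.
\end{enumerate}
Then for every large enough $P\in\A$ there exists $D\supe P$ in~$\A$ such that $E\sm A$ is a separator of $(M/P)|(E\sm D)$.
\end{LEM}

Note that the conclusion persists when $D$ is enlarged within~$\A$.

\begin{proof}
Case (a) is trivial. In case~(c), extend a base $J_1$ of $M/A$ to a base $J_0$ of $M\backslash A$. The finite set $J_0\sm J_1$ is spanned by $J_1$ together with a finite subset of~$A$. If $P$ contains this subset, then $J_1$ is a common base of $(M/P)|(E\sm A)$ and~$M/A$, and we can take $D=P$.

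Assume now~(b). If $N$ is a minor of $M$ with ground set $E\sm D$, where $D\in\A$, let $c(N)$ be the $\liminf$ of $\lambda_N(E\sm D'')$ over all $D''\supe D$ in~$\A$. This is finite. For $D\sub D'\sub D''$ in~$\A$ we have, by~\eqref{chain},
$$\lambda_N(E\sm D'')=\lc_N(D'\sm D,\,E\sm D'')+\lambda_{N/(D'\sm D)}(E\sm D'').$$
So contracting $D'\sm D$ does not increase~$c$. If it leaves $c$ unchanged, then the first summand vanishes for some~$D''$, and hence for all larger ones. Dually, deleting $D'\sm D$ does not increase~$c$, and if it leaves $c$ unchanged then $\lc_{N^*}(D'\sm D,\,E\sm D'')=0$ for all large enough~$D''$.

All large enough $P\in\A$ minimize $c(M/P)$. Given such a~$P$, choose $D\supe P$ in~$\A$ so that $N:=(M/P)|(E\sm D)$ has $c(N)$ minimum. Let $D'\supe D$ in~$\A$ be given. By the choice of~$P$ we have $\lc_{M/P}(D'\sm P,\,E\sm D'')=0$ for all large enough~$D''$. Together with the choice of~$D$, this gives
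\begin{equation}\label{skew}
\lc_N(D'\sm D,\,E\sm D'')=0=\lc_{N^*}(D'\sm D,\,E\sm D'')
\end{equation}
for all large enough~$D''$.

For any $a\in A\sm D$ we can thus find $D=D_0\sub D_1\sub\dots$ in~$\A$, with $a\in D_1$, such that \eqref{skew} holds for every two consecutive terms $D',D''$. Lemma~\ref{alternate}, applied with $A_n=D_n\sm D$, yields a separator of~$N$ that contains~$a$ and is contained in $A\sm D$. So $A\sm D$ is a union of separators of~$N$, and its complement $E\sm A$ is a separator too.
\end{proof}

\section{Tree-decompositions from tree sets}\label{sec:main}

Let $\tau$, $V$ and $M$ be as before, and let $\pi\colon E\to V$ be any map. We call $\pi^{-1}(v)$ the {\em part\/} of the node~$v$. The main example is that $\tau$ is a tree set of bipartitions $(A,B)$ of~$E$ into non-empty sets, and $\pi(e)=\{\,(A,B)\in\tau\mid e\in B\,\}$. Then the side $V(A,B)$ has preimage~$B$.

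When we apply terms from Section~\ref{sec:matroids} to sets of nodes, we mean their preimages under~$\pi$. The {\em order\/} $|s|$ of a separation is that of its sides.

\begin{DEF}
The tree set $\tau$ is {\em thin\/} (for $M$ and~$\pi$) if for every limit~$L$ with $\pi^{-1}(L)\ne E$ the orders of the sides contained in~$L$ have finite $\liminf$.
\end{DEF}

\noindent
Finite tree sets are thin, and so are all tree sets of bounded order.

A {\em \td\/} of $M$ is a tree $T$ with a map from $E$ to its vertex set; the fibres of this map are its {\em parts\/}. So every tree~$T$ whose vertex set includes~$V$ forms with~$\pi$ a \td\ of~$M$ that has the same non-empty parts as~$\tau$. We call its vertices outside~$V$ {\em hubs\/}. The {\em branches of~$T$\/} at a vertex~$t$ are the intersections of~$V$ with the components of $T-t$. The {\em order\/} of an edge of~$T$ is that of the bipartition of $E$ it induces.

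The {\em width\/} of a vertex of~$T$, or of a node of~$\tau$, is the supremum of $\lambda(X)$ over all $X\sub E$ made up of a subset of its part and the preimages of any number of its branches, in $T$ or in~$\tau$ respectively.

We say that the branches of $T$ at a node $v$ are a {\em shift\/} of those of~$\tau$ if there are a branch $\ol Z$ of $\tau$ at~$v$ and a set $Y\sub Z$, linked in~$Z$ and containing~$v$, such that the branches of~$T$ at~$v$ are $\ol Y$ and the non-empty sets $Y\cap Z'$, where $Z'$ runs over the other branches of~$\tau$ at~$v$. In this case,
\begin{equation}\label{width}
\begin{minipage}{.85\textwidth}\em
if $X$ is made up of a subset of the part of~$v$ and some branches of~$\tau$ at~$v$, then replacing these branches by their counterparts $\ol Y$ or $Y\cap Z'$ does not increase the order of~$X$.
\end{minipage}
\end{equation}
Indeed, if $\ol Z$ is not among these branches, this holds because $Y$ is linked in~$Z$; otherwise take complements. In particular, $v$ has no greater width in~$T$ than in~$\tau$.

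\begin{THM}\label{main}
Let $\tau\ne\es$ be a regular tree set with node set~$V\!$, let $M$ be a matroid on~$E$, and let $\pi\colon E\to V$. Assume that $\tau$ is thin, or that $M$ is finitary or cofinitary and all the limits of~$\tau$ have finite order. Then there is a tree~$T$ whose vertex set includes~$V$ such that:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $T$ contains a subdivision of~$T(\tau)$, and every edge of the path replacing a separation~$s$ has order at most~$|s|$;
\item at every node, the branches of~$T$ are a shift of those of~$\tau$;
\item the order of each edge and the width of each hub of~$T$ is at most the order of some separation of~$\tau$.
\end{enumerate}
Moreover, the same tree, shifts and separations satisfy {\rm(i)--(iii)} for $M|U$, for every separator $U$ of~$M$.
\end{THM}

As in the construction for chordal graphs in~\cite{PRS}, we shall build $T$ in $\omega$ rounds, splitting what remains into independent pieces in each round. The components used for this in a graph will be replaced by separators in several minors at once. We shall also have to enter some pieces from their far end, since they have no first node.

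\begin{proof}
The assertions are invariant under duality, so we need not consider the cofinitary case. By Lemmas \ref{halves}\,(iii) and~\ref{key}, every limit~$L$ has the following property:
\begin{equation}\label{loose}
\begin{minipage}{.85\textwidth}\em
for every large enough half $P\subsetneq L$, and every half $D\subsetneq L$ large enough given~$P$, the sets $\ol L$ and $L\sm D$ are separators of $(M/P)|\ol D$.
\end{minipage}
\end{equation}
By Lemma~\ref{linked} it follows that
\begin{equation}\label{turn}
\text{\em $\ol L$ and $L\sm X$ are linked in $\ol X$ for every large enough side $X\sub L$.}
\end{equation}
In particular, every half has order at most that of some side, since by Lemma~\ref{halves} it is a side, a limit, or the complement of a limit.

\medskip\noindent{\em The construction.}
A {\em task\/} is a pair $(Y,Z)$ in which $Z$ is a half and $Y\sub Z$ is a non-empty intersection of halves that is linked in~$Z$. We grow $T$ upwards from a root. At the start of each round the unfinished vertices are leaves, each carrying a task $(Y,Z)$. The set $Y$ consists of the nodes to be placed at or above this leaf, and these sets partition the nodes not yet placed.

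Take any node as the root, and give it a child with task $(Z,Z)$ for every branch $Z$ of $\tau$ at this node. In each round we treat every current task $(Y,Z)$ in two phases. Let $Z_0,\dots,Z_m=Z$ be the halves of the successive tasks that led to it, its own included.

In the first phase we split~$Y$. For every $j\le m$ with $Z\sub Z_j$ define a partition $\P_j$ of~$Z$: two nodes lie in the same class unless they are separated by a limit~$L$ for which $L\cap Z$ is a separator of $(M/\ol{Z_j})|Z$. The classes of~$\P_j$ are intersections of halves. Every union of classes is a separator of that minor, and hence linked in~$Z$ by Lemma~\ref{linked}. Start with our leaf and its set~$Y$, and take these finitely many partitions in turn. Whenever the set $Y'$ of one of the leaves obtained so far meets more than one class of~$\P_j$, make this leaf a {\em splitting hub\/}, and give it a child with set $Y'\cap C$ for every class $C$ that meets~$Y'$. Every union of the sets of these children is linked in~$Y'$, and hence inductively in~$Z$.

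In the second phase we treat each of the resulting leaves. Its set~$K$ is a non-empty intersection of halves, linked in~$Z$.

\smallskip
{\em Case 1: $K$ lies in a half properly contained in~$Z$.} The halves $Z'$ with $K\sub Z'\sub Z$ form a chain by~\eqref{laminar}, so their intersection is the smallest such~$Z'$. Give the leaf the new task $(K,Z')$ for this~$Z'$.

\smallskip
{\em Case 2: Case 1 fails and $Z$ has a gate~$v$.} Then $v\in K$. For otherwise some half containing~$K$ misses~$v$, so $K$ lies in a branch at~$v$ other than~$\ol Z$, and we are in Case~1. Let the leaf be the node~$v$. Give it a child with task $(K\cap Z',Z')$ for every branch $Z'$ of~$\tau$ at~$v$ that meets~$K$.

\smallskip
{\em Case 3: Case 1 fails and $Z$ is a limit.} Choose a side $X\sub Z$ so large that it satisfies~\eqref{turn} for $L=Z$, meets~$K$, and contains every $\ol{Z_j}$ with $j\le m$ that is contained in~$Z$. This is possible by Lemma~\ref{halves}\,(iii), since these $\ol{Z_j}$ miss~$K$ and so are proper subsets of~$Z$. Make the leaf a hub with two children, whose tasks are
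$$(K\cap X,\,X)\qquad\text{and}\qquad(K\sm X,\,\ol X).$$
The second of these is indeed a task: $K\sm X$ is non-empty since Case~1 fails, and it is linked in $Z\sm X$, which is linked in~$\ol X$ by~\eqref{turn}.

\smallskip
Let $T$ be the tree obtained after $\omega$ rounds.

\medskip\noindent{\em Every node is placed.}
Suppose the node $u$ is never placed. Then there is an infinite sequence of successive tasks $(Y_m,Z_m)$ with $u\in Y_m$. Let $K_m\sub Y_m$ be the set containing~$u$ after the first phase, and let $D_m:=\ol{Z_m}$. These halves all miss~$u$, so any two are disjoint or comparable. We claim that, for all~$m$,
\begin{enumerate}[(a)]\itemsep=0pt
\item $D_m\not\sub D_j$ for all $j<m$;
\item at most two of $D_0,\dots,D_m$ are maximal among these sets.
\end{enumerate}
Assume this for some~$m$. If $D_{m+1}\supsetneq D_m$, both statements carry over to $m+1$. Otherwise $(Y_{m+1},Z_{m+1})$ is the second task of Case~3, and $D_{m+1}=X$. Then (a) holds for $m+1$ because $X$ meets~$K_m$, which $D_0,\dots,D_m$ all miss. By~(a), each of $D_0,\dots,D_m$ is contained in~$D_m$ or disjoint from it, and in the latter case it lies in~$X$ by the choice of~$X$. This gives~(b) for $m+1$.

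The set of all the $D_m$ contains a strictly increasing infinite sequence. For otherwise each $D_m$ lies in a maximal one, and by~(b) there are at most two of these; so (a) fails for large~$m$. By~(a), the indices increase along our sequence. Its union~$L$ misses~$u$, and so is a limit.

By Lemma~\ref{halves}\,(iii) and~\eqref{loose}, the sequence has terms $D_j\subsetneq D_m$ such that $L\cap Z_m$ is a separator of $(M/D_j)|Z_m$. So $L$ was used to define~$\P_j$ when $(Y_m,Z_m)$ was treated, and hence $K_m\sub\ol L\subsetneq Z_m$. Thus Case~1 applied to~$K_m$, and gave $Z_{m+1}\sub\ol L$. But now all the terms of our sequence lie in~$D_{m+1}$, which contradicts~(a).

So every node is placed. Hence no vertex stays unfinished, and the set assigned to a vertex is precisely the set of nodes at or above it.

\medskip\noindent{\em Verification of\/ {\rm(i)--(iii)}.}
Statement~(ii) is clear at the root, where the branches are unchanged. At every other node it holds by Case~2, with $K$ as~$Y$.

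The set of nodes above any edge is linked in a half, which gives (iii) for edges. At a splitting hub, every union of branches or its complement is linked in the half of the task being treated. At a hub from Case~3 the branches are $K\cap X$, $K\sm X$ and~$\ol K$. The first two have order at most~$\lambda(X)$, and $\lambda(K)\le\lambda(Z)\le\lambda(X)$ by~\eqref{turn}. This proves~(iii).

For~(i), let $s$ have sides $H$ and~$\ol H$, with gates $v$ and~$w$. Recall that no other half separates $v$ from~$w$. Observe that if $v\in Y$ for a task $(Y,H)$, then $v$ is placed while this task is treated, since Case~1 cannot apply to a set containing the gate of~$H$. The same goes for $w$ and~$\ol H$.

Let $t$ be the lowest vertex of the $v$--$w$ path in~$T$. It is not a splitting hub, since no limit separates $v$ from~$w$. If it is a hub from Case~3, then $\{X,\ol X\}=\{H,\ol H\}$. If it is a node, say $t\ne v$, then the branch of~$\tau$ at~$t$ containing~$v$ misses~$w$. So this branch is~$H$, and $t=w$. In either case, the children of~$t$ on our path received tasks with half $H$ or~$\ol H$. By our observation, the inner vertices of the path other than~$t$ are splitting hubs of these tasks. So all its inner vertices are hubs, and each determines~$s$. The paths for different~$s$ are therefore internally disjoint. The set of nodes above any edge of our path is linked in $H$ or in~$\ol H$, so it has order at most~$|s|$.

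Finally, all our inequalities came from sets being linked in others. These relations pass to $M|U$ for every separator~$U$, because $\lambda_{M|U}$ and $\lambda_M$ agree on the subsets of~$U$.
\end{proof}

If $\tau$ is finite, nothing is split and only Case~2 occurs. Then $T=T(\tau)$ and no branch changes, which is Diestel's representation.

Let us restate Theorem~\ref{main} in the form of \cite[Theorem~6.9\,(i)]{TreeSets}. For $k\in\mathbb N$ let $\vec S_k$ be the set of pairs $(A,E\sm A)$ with $\lambda(A)\le k$. We describe a star in~$\vec S_k$ by the disjoint non-empty sets~$A$ that come first in its pairs. An {\em $S_k$-tree over\/} a set $\F$ of stars is a tree whose edges are labelled by separations from~$S_k$ so that those at any vertex, oriented towards it, form a star in~$\F$.

Call $\F$ {\em closed under shifts\/} if, whenever $E\sm Z$ belongs to some $\sigma\in\F$ and $Y$ is linked in~$Z$, the set $E\sm Y$ and the non-empty intersections of $Y$ with the other members of~$\sigma$ form a star in~$\F$; compare~\cite{DO}. Call a star an {\em anemone\/} if its members partition~$E$ and all their unions have order at most~$k$. A tree set $\tau\sub\vec S_k$ of bipartitions of~$E$ is {\em over\/}~$\F$ if at every node the preimages of the branches form a star in~$\F$. For finite~$\tau$ these are its splitting stars, as in~\cite{TreeSets}.

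\begin{COR}\label{Strees}
Let $\F$ be a set of stars in~$\vec S_k$ that is closed under shifts and contains all anemones. For every tree set $\tau\sub\vec S_k$ over~$\F$, the matroid $M$ has a \td\ with the same non-empty parts whose edges define an $S_k$-tree over~$\F$.
\end{COR}

\begin{proof}
Take the smallest subtree containing~$\pi(E)$ of the tree from Theorem~\ref{main}. Its vertices lose just their branches with empty preimage. So its stars at nodes are shifts of stars of~$\tau$, and those at hubs are anemones.
\end{proof}

Tree sets of separations of a graph~$G$ are a special case. Here the part of a node $v$ is $W_v:=\bigcap\{\,B\mid(A,B)\in v\,\}$. For $Y\sub V$ let $\partial Y$ be the set of vertices of~$G$ that lie both in the part of a node in~$Y$ and in the part of a node in~$\ol Y$. We obtain the following variant of the results on chordal graphs mentioned in the introduction.

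\begin{COR}\label{graphs}
Let $\tau$ be a regular tree set of separations of a graph~$G$ such that $\partial L$ is finite for every limit~$L$. Then $G$ has a \td\ whose tree contains a subdivision of~$T(\tau)$, in which every node $v$ has part~$W_v$, and in which every other part lies in $A\cap B$ for some $(A,B)\in\tau$.
\end{COR}

\begin{proof}
For a vertex $x$ of~$G$, the set $N_x:=\{\,v\mid x\in W_v\,\}$ is the intersection of the sides $V(A,B)$ with $x\notin A$. If $x$ and $y$ are equal or adjacent, the sides defining $N_x$ and $N_y$ meet pairwise: if $V(A,B)\cap V(C,D)=\es$ and $x\notin A$, then $y\in B\sub C$. So every vertex and every edge of~$G$ lies in some~$W_v$.

Let $M$ be the direct sum of the uniform matroids of rank~1 on the sets $U_x:=\{x\}\times N_x$, and let $\pi(x,v):=v$. Then $M$ is finitary and $\lambda(Y)=|\partial Y|$ for all $Y\sub V$, so Theorem~\ref{main} gives us a tree~$T$. Putting each $x$ in the parts of the smallest subtree containing~$N_x$ yields a \td\ of~$G$.

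If $x$ is put in the part of some $t\notin N_x$, then $t$ has width~1 for~$M|U_x$. By~(ii), $t$~is then not a node: for if it were, $N_x$ would lie in one branch of~$\tau$ at~$t$, giving $t$ width~0. So $t$ is a hub. The separation $(A,B)$ provided for $t$ by~(iii), which does not depend on~$x$, then has order~1 for~$M|U_x$. Hence $x\in A\cap B$.
\end{proof}

\section{Tree sets that are not thin}\label{sec:sharp}

No weaker condition on the orders of the separations can replace thinness in Theorem~\ref{main}, whatever the shape of~$\tau$:

\begin{THM}\label{sharp}
Let $\tau\ne\es$ be a regular tree set, and let $f$ map its separations to~$\mathbb N$. The following are equivalent.
\begin{enumerate}[\rm(a)]\itemsep=0pt
\item For every limit~$L$, the function $f$ has finite $\liminf$ on the sides contained in~$L$.
\item Whenever $M$ and $\pi$ give every separation $s$ order~$f(s)$, there is a tree satisfying {\rm(i)--(iii)} of Theorem~\ref{main}.
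\end{enumerate}
\end{THM}

\begin{proof}
By Theorem~\ref{main}, (a) implies~(b). Suppose (a) fails for a limit~$L$, a branch at~$x$ say. For every $i\ge1$ choose a side $X_i\sub L$ such that $f\ge i$ on all sides $X$ with $X_i\sub X\sub L$. Let $u_i$ be the node at which $X_i$ is a branch. As $X_i\subsetneq L$, we have $u_i\in L$.

If a side $X$ contains $u_i$ but not~$x$, then $X\sub L$. Also $X_i\sub X$, since $\ol X$ lies in a branch at~$u_i$ other than~$X_i$. So a separation $s$ can separate $u_i$ from~$x$ only if $i\le f(s)$.

Let $M$ be a direct sum of circuits of size~2, so that the order of a set is the number of these circuits that it splits. For every~$i$ take a circuit $\{a_i,b_i\}$, with $\pi(a_i)=x$ and $\pi(b_i)=u_i$. Every $s$ splits at most $f(s)$ of these. Bring its order up to~$f(s)$ by adding circuits whose two elements map to the two ends of the edge $s$ of~$T(\tau)$. By Lemma~\ref{halves}\,(ii), no other separation and no limit splits these circuits.

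The set $\{a_1,a_2,\dots\}\cup\pi^{-1}(L)$ now has order~0. If $T$ satisfies~(ii), then by~\eqref{width} so does $\{a_1,a_2,\dots\}\cup\pi^{-1}(L')$, where $L'$ is empty or a branch of $T$ at~$x$. Hence $\pi^{-1}(L')$ contains every~$b_i$ but no~$a_i$. So $T$ has an edge of infinite order, and violates~(iii).
\end{proof}

For finitary and cofinitary matroids it was enough that the limits themselves have finite order. This is not so in general.

\begin{EX}\label{nonfinitary}\rm
Take a countably infinite circuit, and replace all its elements but one, $e$~say, by countably infinite parallel classes. Enumerate the elements other than~$e$ as $e_1,e_2,\dots$, let $A_n:=\{e_1,\dots,e_n\}$, and let $\tau$ consist of the bipartitions $(A_n,E\sm A_n)$ and their inverses. Its only limit has preimage $E\sm\{e\}$, and so has order~1.

The graph $T(\tau)$ consists of a ray and the isolated node~$\pi(e)$. In any tree containing a subdivision of~$T(\tau)$, all but finitely many edges of this ray have $\pi(e)$ on the side of its first vertex. So they induce $A_n\cup\{e\}$ in place of~$A_n$. Both these sets have spanning complements, so their orders are their ranks. Hence $\lambda(A_n\cup\{e\})=\lambda(A_n)+1$, and (i) fails.
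\end{EX}

Nor is Theorem~\ref{main} a consequence of submodularity.

\begin{EX}\label{submod}\rm
Order the same ground set as $e_1<e_2<\dots<e$, and let $\lambda(X)$ be the supremum of the number of times that membership in~$X$ changes along a finite increasing sequence. This function is symmetric and submodular, being a monotone limit of cut functions of finite paths. All the separations in~$\tau$ now have order~1, but $\lambda(A_n\cup\{e\})=2$. So (i) fails again.
\end{EX}

\section{Branch-decompositions from finite minors}\label{sec:bw}

A {\em branch-decomposition\/} of a matroid~$M$ is a \td\ whose parts have at most one element. As before, the width of a vertex~$t$ is the supremum of the orders of the sets made up of a subset of its part and the elements mapped to some components of $T-t$. The {\em width\/} of the decomposition is the supremum of the widths of its vertices, and the least such width is the {\em branch-width\/} of~$M$.

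Uncountable matroids need vertices of infinite degree. If $2\le|E|\le\aleph_0$, however, we may assume that all degrees are 1 or~3 and that the elements correspond bijectively to the leaves. Indeed, move every element to a new pendant leaf, and pass to the smallest subtree containing these leaves, which is countable. Replace each vertex of degree $>3$ by a path or ray whose vertices take one of its edges each, and suppress the vertices of degree~2. None of this increases the width. For finite matroids we thus have the usual branch-width, except that some authors add~1 to~$\lambda$.

We first show that orders are determined by finite minors. Fix a base $I$ of~$M$, and for finite $F\sub E$ let $M_F:=(M/(I\sm F))|F$. This has $I\cap F$ as a base, and is a minor of $M_{F'}$ whenever $F\sub F'$.

\begin{LEM}\label{finite}
Every $X\sub E$ satisfies $\lambda_M(X)=\sup_F\lambda_{M_F}(X\cap F)$. In particular, a set that agrees on every finite set with some set of order at most~$k$ has order at most~$k$.
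\end{LEM}

\begin{proof}
We only have to prove `$\le$'. Put $X_1:=X$ and $X_2:=E\sm X$, and extend $I\cap X_i$ to a base $I_i$ of~$M|X_i$. Then $\lambda_M(X)=|(I_1\cup I_2)\sm I|$. Consider finite sets $J_i\sub I_i\sm I$. The independent set $(I\cap X_i)\cup J_i$ extends to a base of~$M$ of the form $(I\sm J_i')\cup J_i$ with $J'_i\sub I\sm X_i$. Here $|J_i'|=|J_i|$, since the two differences of a pair of bases have equal size if one is finite~\cite{Axioms}. Let $F:=J_1\cup J_2\cup J_1'\cup J_2'$. These two bases show that both sets $F\cap X_i$ are independent in~$M_F$. Hence
$$\lambda_{M_F}(X\cap F)=|F|-|I\cap F|=|J_1|+|J_2|.$$
As the $J_i$ were arbitrary, the assertion follows.
\end{proof}

A standard compactness argument, of the kind used in \cite{Courcelle,DK}, now yields a tree set. Theorem~\ref{main} turns it into a tree.

\begin{THM}\label{compact}
The branch-width of every matroid is the supremum of the branch-widths of its finite minors.
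\end{THM}

\begin{proof}
A branch-decomposition of~$M$ induces one of no greater width on every minor. Conversely, let $M$ be infinite, and assume that all its finite minors have branch-width at most~$k$. For every finite $F\sub E$ with $|F|\ge2$ choose a branch-decomposition of $M_F$ of width at most~$k$, with degrees 1 and~3 and with $F$ as its set of leaves. Let $\S_F$ be the set of the classes of the bipartitions of~$F$ induced by its edges.

Take an ultrafilter on these sets $F$ that contains $\{\,F\mid F\supe F_0\,\}$ for every finite~$F_0$, and let `most' refer to it. Every choice of sets $X_F\in\S_F$ defines a set
$$X=\{\,e\in E\mid e\in X_F\text{ for most }F\,\},$$
which agrees on any given finite set with most~$X_F$. Let $\S$ consist of all these sets~$X$ other than $\es$ and~$E$. They have order at most~$k$ by Lemma~\ref{finite}, since for every finite $F_0$ we have $\lambda_{M_{F_0}}(X\cap F_0)\le\lambda_{M_F}(X_F)\le k$ for most~$F$. From the~$\S_F$, the set $\S$ inherits the following properties: it is closed under complements, its bipartitions are nested, it contains all singletons, and for any four elements it has a member containing exactly two of them.

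So the pairs $(X,E\sm X)$ with $X\in\S$ form a thin tree set~$\tau$ whose parts have at most one element. At any node~$v$, the part of~$v$ and the preimages of the branches divide $E$ into classes of order at most~$k$; for the branches this follows from Lemma~\ref{finite}. At most three of these classes are non-empty. For otherwise pick four elements from different classes. Exactly two of them are mapped to some side missing~$v$, although this side lies in a single branch at~$v$.

Every union of classes is therefore $\es$, $E$, a class, or the complement of a class. So all the nodes of~$\tau$ have width at most~$k$, and Theorem~\ref{main} gives a branch-decomposition of~$M$ of width at most~$k$.
\end{proof}

For $k\ge1$, the minor-minimal finite matroids of branch-width $>k$ have at most $(6^{k+1}-1)/5$ elements~\cite{GGRW}. By Theorem~\ref{compact}, this finite list of excluded minors characterizes branch-width at most~$k$ among all matroids.

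A {\em tangle of\/}~$S_k$ in $M$ is a set $\T$ of subsets of~$E$ of order at most~$k$ such that $\T$ contains $X$ or $E\sm X$ whenever $\lambda(X)\le k$, no three or fewer members of~$\T$ cover~$E$, and no member has the form $E\sm\{e\}$. For $k\ge1$, a finite matroid has such a tangle if and only if its branch-width exceeds~$k$ \cite{GMX,Obstructions}. Following Elm and Heine~\cite{EH}, we call $\T$ {\em limit-closed\/} if it contains the union of each of its chains.

\begin{THM}\label{duality}
For every $k\ge1$, every matroid has either a branch-decomposition of width at most~$k$ or a limit-closed tangle of~$S_k$, but not both.
\end{THM}

\begin{proof}
If $M$ has no such decomposition, then by Theorem~\ref{compact} some finite minor~$N$ has a tangle $\T_N$ of~$S_k$. The sets $X\sub E$ of order at most~$k$ with $X\cap E(N)\in\T_N$ form a tangle in~$M$. It is limit-closed, since the union of a non-empty chain in it has order at most~$k$ by Lemma~\ref{finite}, and agrees on $E(N)$ with a member of the chain.

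Suppose now that $M$ has both a decomposition, with tree~$T$, and a limit-closed tangle~$\T$. If $X,Y\in\T$ and $\lambda(X\cup Y)\le k$, then $X\cup Y\in\T$. Consider the subsets of $E$ mapped to the components of $T-t$, for some vertex~$t$. If they all lie in~$\T$, then by transfinite induction so does their union. This is impossible, as that union misses at most one element.

So every vertex $t$ has an edge $tt'$ such that the elements on the side of~$t$ form a member of~$\T$. Following these edges we never turn back, and thus trace out a ray. The corresponding members of~$\T$ form a chain with union~$E$, a contradiction.
\end{proof}

For the branch-width of matroids, then, the tree sets that witness the absence of a tangle can always be replaced by graph-theoretical trees.

\end{document}
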